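\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cA}{\mathscr A}
\newcommand{\cR}{\mathcal R}
\newcommand{\prob}{\mathcal P}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmB}{\mathrm B}
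\newcommand{\sfN}{\mathsf N}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}[1]{\mathsf L_{#1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Var}{Var}

\title[Wasserstein Sobolev spaces over metric spaces]{Hilbertianity of Wasserstein Sobolev spaces over arbitrary metric spaces and density of Lipschitz algebras in energy and in norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Wasserstein space $(\prob_2(X),W_2)$ over a complete and separable metric space $X$ is infinitesimally Hilbertian for every reference measure if and only if $X$ is. In this case cylinder functions are dense in norm in $H^{1,p}(\prob_2(X),W_2,\mm)$ for every $p\in[1,\infty)$. This extends to its largest possible class of base spaces a theorem of Fornasier, Savar\'e and Sodini on Riemannian manifolds and Hilbert spaces.

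The proof rests on a new version of their criterion for density in energy, which also holds in $H^{1,1}$ and in $\BV$ and answers two questions of Pasqualetto and Sodini.

Finally, we show that density in energy cannot be improved to density in norm in general: on a compact geodesic space with a measure of full support, Lipschitz functions may fail to be dense in $H^{1,p}$ for every $p\in[1,\infty)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(X,\sfd)$ be a complete and separable metric space with a finite positive Borel measure $\mm$. Following \cite{Cheeger,AGS14,AGS13}, the Sobolev space $H^{1,p}(X,\sfd,\mm)$ and the minimal relaxed gradient $|\rmD f|_p$ are obtained by relaxing the asymptotic Lipschitz constant
\[
 \lip f(x):=\lim_{r\downarrow0}\Lip(f,\rmB(x,r)),\qquad f\in\Lip_b(X).
\]
They agree with the Newtonian space \cite{Shanmugalingam} and the minimal $p$-weak upper gradient, see \cite{AGS13} for $p>1$ and \cite{EB} for $p=1$. The space $(X,\sfd,\mm)$ is \emph{infinitesimally Hilbertian} \cite{Gigli} if $H^{1,2}(X,\sfd,\mm)$ is a Hilbert space, and $(X,\sfd)$ is \emph{universally infinitesimally Hilbertian} if this happens for every $\mm$.

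\medskip
\paragraph{\em\bfseries Density in energy of subalgebras}
A unital algebra $\cA\subset\Lip_b(X)$ is dense in $p$-energy if every $f\in H^{1,p}$ admits a sequence $f_n\in\cA$ with
\begin{equation}\label{eq:intro-energy}
 f_n\to f,\qquad \lip f_n\to|\rmD f|_p\qquad\text{in }L^p(X,\mm).
\end{equation}
Improving on \cite{Savare}, Fornasier, Savar\'e and Sodini \cite[Theorem 2.13]{FSS} showed that for $1<p<\infty$ this holds exactly when each distance function $\sfd_y:=\sfd(\cdot,y)$ can be approximated from $\cA$ with relaxed gradient at most $1$. Pasqualetto and Sodini \cite{PS} gave a sufficient condition and a weaker necessary condition for density in $\BV$. They left open whether their necessary condition is sufficient, and whether the analogous criterion holds in $H^{1,1}$ \cite[Section 1.3]{PS}.

Theorem \ref{thm:criterion} establishes the criterion for all $p\in[1,\infty)$ and for $\BV$, so that both answers are positive. The proof uses only a chain rule. It therefore allows us to replace $\lip$ in \eqref{eq:intro-energy} by a larger quantity, and this is what our main application requires.

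\medskip
\paragraph{\em\bfseries The Wasserstein Sobolev space}
The main theorem of \cite{FSS} (Theorem 4.10 and Section 6 there) says that $(\prob_2(X),W_2)$ is universally infinitesimally Hilbertian, with cylinder functions dense in norm, when $X$ is a complete Riemannian manifold or a separable Hilbert space. Sodini \cite{Sodini} proved density in energy of cylinder functions over every base $X$, for all exponents in $(1,\infty)$, and deduced reflexivity when $X$ is a reflexive Banach space. N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS} obtained Hilbertianity when $X$ is a compact Alexandrov space of nonnegative curvature, since $\prob_2(X)$ is then an Alexandrov space too. They expected the same conclusion for every compact Alexandrov space.

Our main result (Theorem \ref{thm:main}) removes all geometric assumptions:
\begin{equation}\label{eq:intro-main}
\begin{gathered}
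 (\prob_2(X),W_2)\text{ is universally infinitesimally Hilbertian}\\
 \Longleftrightarrow\quad (X,\sfd)\text{ is universally infinitesimally Hilbertian}.
\end{gathered}
\end{equation}
It thus applies to all Alexandrov, $\mathrm{RCD}(K,N)$, locally $\mathrm{CAT}(\kappa)$ and sub-Riemannian base spaces. In fact \eqref{eq:intro-main} follows from a statement about a single measure $\nn$ on $X$: the space $(X,\sfd,\nn)$ is infinitesimally Hilbertian if and only if $(\prob_2(X),W_2,\mm)$ is so for every $\mm$ with $\int\mu\dd\mm(\mu)\le\nn$. This also covers $\mathrm{RCD}(K,\infty)$ base spaces, for which universal Hilbertianity is not known. We also determine all the $X$ and $q\in(1,\infty)$ for which $(\prob_q(X),W_q)$ is universally infinitesimally Hilbertian.

In \cite{FSS} the square of the asymptotic Lipschitz constant of a cylinder function is a quadratic form. This fails over a general base, so the density theorem of \cite{Sodini} does not by itself give \eqref{eq:intro-main}. We prove density with respect to a larger gradient $\Lambda_q(F)\ge\lip F$, and we find between $|\rmD F|_p$ and $\Lambda_q(F)$ a third gradient, built from the Sobolev calculus of $X$, which inherits the parallelogram rule.

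\medskip
\paragraph{\em\bfseries Density in norm}
It is natural to ask whether density in norm holds without Hilbertianity. For $\cA=\Lip_b(X)$ this is the question whether Lipschitz functions are dense in every metric Sobolev space. The answer is positive in doubling spaces when $p>1$ \cite{ACD} and in spaces of finite Hausdorff dimension \cite{ES}, and continuous functions are always dense \cite{EP}. We are not aware of a previous answer in general.

We show that cylinder functions are dense in norm whenever $p>1$ and the base has finite Hausdorff dimension (Theorem \ref{thm:finite}), and that the general answer is negative (Theorem \ref{thm:counter}). On an infinite-dimensional torus we find a probability measure and a function $f$ with
\[
 |\rmD f|_p=1,\qquad \int|\rmD(f-g)|_p\dd\mm\ge1\quad\text{for every Lipschitz $g$ and every }p\in[1,\infty).
\]

\medskip
\paragraph{\em\bfseries Plan of the paper}
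\textbf{Section \ref{sec:algebras}} proves the density criterion and develops the tests for Hilbertianity. \textbf{Section \ref{sec:wass}} contains the estimates on Wasserstein spaces that are needed in \textbf{Section \ref{sec:main}}, where we prove the main theorem. Density in norm outside the Hilbertian case is the subject of \textbf{Section \ref{sec:norm}}.

\section{Relaxed gradients and density of unital algebras}\label{sec:algebras}
Throughout the paper metric spaces are complete and separable, reference measures are finite positive Borel measures, and $p'$ is the conjugate exponent of $p$. The space $L^0(\mm)$ carries the convergence in measure, and the cone $\mathcal M_+(X)$ of finite positive measures carries the narrow convergence. Both topologies are metrizable.

\subsection{Gauges and relaxed gradients}
Let $\cA$ be a unital subalgebra of $\Lip_b(X)$.

\begin{definition}\label{def:relaxed}
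A \emph{gauge} on $\cA$ is a map $\Lambda:\cA\to L^\infty(\mm)$ such that $\Lambda(f)\ge\lip f$ and
\begin{equation}\label{eq:gauge}
 \Lambda\big(P(f_1,\dots,f_k)\big)\le\sum_{i=1}^k|\partial_iP(f_1,\dots,f_k)|\,\Lambda(f_i)\qquad\mm\text{-a.e.}
\end{equation}
for all $f_1,\dots,f_k\in\cA$ and all polynomials $P$. For $p\in[1,\infty)$ we set
\begin{align*}
 \cR_p(\cA,\Lambda)&:=\text{closure of }\{(f,G):f\in\cA,\ G\ge\Lambda(f)\}\text{ in }L^0(\mm)\times L^p(\mm),\\
 \cR_{\BV}(\cA,\Lambda)&:=\text{closure of }\{(f,\nu):f\in\cA,\ \nu\ge\Lambda(f)\mm\}\text{ in }L^0(\mm)\times\mathcal M_+(X).
\end{align*}
In the second case we identify a function $G$ with the measure $G\mm$. We omit $\Lambda$ if $\Lambda=\lip$, and we just write $\cR_p$, $\cR_{\BV}$ if moreover $\cA=\Lip_b(X)$. For $s\in[1,\infty)\cup\{\BV\}$, the pair $(\cA,\Lambda)$ is \emph{dense in $s$-energy} if $\cR_s(\cA,\Lambda)=\cR_s$.
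\end{definition}

The inclusion $\cR_s(\cA,\Lambda)\subset\cR_s$ always holds. By Lemma \ref{le:basic}(2) below, $(f,G)\in\cR_p(\cA)$ means that $G$ is a $(p,\cA)$-relaxed gradient of $f$ in the sense of \cite{FSS}.

\begin{lemma}\label{le:basic}
Let $\cR=\cR_s(\cA,\Lambda)$.
\begin{enumerate}[\rm(1)]
\item $\cR$ is stable under sums, under $(f,G)\mapsto(af,|a|G)$ for $a\in\R$, and under increasing the second component.
\item Let $(f_n,G_n)\in\cR$ and $f_n\to f$ in measure. Then $(f,G)\in\cR$ if the $G_n$ are uniformly bounded and $\limsup_nG_n\le G\in L^\infty(\mm)$, or if $s=p$ and $G_n\rightharpoonup G$ in $L^p(\mm)$.
\item If $(f,G)\in\cR$ and $T:\R\to\R$ is $1$-Lipschitz, then $(T\circ f,G)\in\cR$. If $f$ is bounded, its approximations in $\cA$ can be chosen uniformly bounded. If $f\in L^p(\mm)$, they can be chosen convergent in $L^p(\mm)$.
\end{enumerate}
\end{lemma}
\begin{proof}
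Claim (1) follows from \eqref{eq:gauge} with $P$ linear. In the first case of (2), $G_n\vee G\to G$ in every $L^p(\mm)$, $p<\infty$. In the second case we pass to a subsequence with $f_n\to f$ a.e.\ and apply Mazur's lemma. For (3), on every compact interval $T$ is a uniform limit of polynomials $P$ with $|P'|\le1$ (its Bernstein polynomials), and then $\Lambda(P(g))\le\Lambda(g)$ for every $g\in\cA$ with values in that interval. The last two assertions follow by taking for $T$ a truncation and using a diagonal argument.
\end{proof}

We denote by $H^{1,p}(X,\sfd,\mm)$ the set of $f\in L^p(\mm)$ such that $(f,G)\in\cR_p$ for some $G$. There is an a.e.\ smallest such $G$, denoted by $|\rmD f|_p$, or by $|\rmD f|_{p,\mm}$ when the measure matters. Let us recall why. If $f_n,g_n\to f$ in $L^p(\mm)$ and $\chi:X\to[0,1]$ is Lipschitz, then
\[
 \lip\big(\chi f_n+(1-\chi)g_n\big)\le\chi\lip f_n+(1-\chi)\lip g_n+|f_n-g_n|\Lip(\chi).
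\]
Letting $\chi$ approximate a characteristic function, we see that the closed set of admissible $G$ is stable under minima, so it contains its essential infimum. The norm of $H^{1,p}$ is $(\int|f|^p+|\rmD f|_p^p\dd\mm)^{1/p}$.

\begin{lemma}\label{le:squeeze}
Let $(f_n,G_n)\in\cR_p$, $f_n\to f\in H^{1,p}$ in measure, and $G_n\le K_n$ with $K_n\to|\rmD f|_p$ in $L^p(\mm)$. Then $G_n\to|\rmD f|_p$ in $L^p(\mm)$.
\end{lemma}
\begin{proof}
The sequence $G_n$ is weakly relatively compact in $L^p(\mm)$, also for $p=1$. By Lemma \ref{le:basic}(2) and minimality, its only weak limit point is $|\rmD f|_p$. Hence $\int(K_n-G_n)\dd\mm\to0$, and we conclude by dominated convergence.
\end{proof}

By Lemmas \ref{le:basic}(3) and \ref{le:squeeze}, $(\cA,\Lambda)$ is dense in $p$-energy if and only if every $f\in H^{1,p}$ admits a sequence
\begin{equation}\label{eq:energy}
 f_n\in\cA,\qquad f_n\to f,\quad\Lambda(f_n)\to|\rmD f|_p\quad\text{in }L^p(\mm).
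\end{equation}

\subsection{The density criterion}
In this subsection $\cR=\cR_s(\cA,\Lambda)$ with $s\in[1,\infty)\cup\{\BV\}$. The chain rule below is immediate for $s=p$. For $s=\BV$ the gradients of the approximating functions may concentrate where these functions are far from their limit. We remove this effect by averaging, in the spirit of the Banach--Saks theorem.

\begin{lemma}[Chain rule]\label{le:chain}
Let $f_i\in\rmC_b(X)$, $G_i\in L^\infty(\mm)$ and $(f_i,G_i)\in\cR$ for $i=1,\dots,k$, and set $\boldsymbol f=(f_1,\dots,f_k)$. Then for every $\theta\in\rmC^1(\R^k)$
\[
 \Big(\theta(\boldsymbol f),\ \sum_{i=1}^k|\partial_i\theta(\boldsymbol f)|\,G_i\Big)\in\cR .
\]
\end{lemma}
\begin{proof}
Since $\boldsymbol f$ is bounded, by Lemma \ref{le:basic}(2) we can assume that $\theta$ is a polynomial. We choose uniformly bounded approximations $f_{i,n}\in\cA$ of $f_i$ as in Definition \ref{def:relaxed}. If $s=p$, the claim follows from \eqref{eq:gauge} and dominated convergence.

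Let $s=\BV$, so that $\Lambda(f_{i,n})\mm\le\nu_{i,n}$ with $\nu_{i,n}\to G_i\mm$ narrowly. We set
\[
 e_n:=\sum_i|f_{i,n}-f_i|\in\rmC_b(X),\qquad\ell_n:=\sum_i\Lambda(f_{i,n}),\qquad G:=\sum_iG_i.
\]
The functions $e_n$ are uniformly bounded and tend to $0$ in measure, and $\int e_n\ell_n\dd\mm\le C$. For fixed $j$, dominated convergence and narrow convergence respectively give
\[
 \lim_{n\to\infty}\int e_n\ell_j\dd\mm=0,\qquad\limsup_{n\to\infty}\int e_j\ell_n\dd\mm\le\int e_jG\dd\mm .
\]
The last integral tends to $0$ as $j\to\infty$, so we can assume that it is less than $2^{-j}$. Extracting inductively a further subsequence, we obtain
\[
 \int(e_j\ell_n+e_n\ell_j)\dd\mm\le2^{1-j}\qquad\text{whenever }j<n.
\]
Let $\bar f_{i,N}$, $\bar\nu_{i,N}$, $\bar e_N$, $\bar\ell_N$ be the arithmetic means of the first $N$ terms of the corresponding sequences. Then $\int\bar e_N\bar\ell_N\dd\mm\le(C+2)/N$. Since $\nabla\theta$ is Lipschitz on bounded sets, \eqref{eq:gauge} gives a constant $C'$ such that
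\[
 \Lambda\big(\theta(\bar f_{1,N},\dots,\bar f_{k,N})\big)\,\mm\le\sum_i|\partial_i\theta(\boldsymbol f)|\,\bar\nu_{i,N}+C'\,\bar e_N\bar\ell_N\,\mm .
\]
The functions $\partial_i\theta(\boldsymbol f)$ are bounded and continuous, so the right-hand side converges narrowly to $\sum_i|\partial_i\theta(\boldsymbol f)|G_i\,\mm$. As $\bar f_{i,N}\to f_i$ in $L^1(\mm)$, the claim follows.
\end{proof}

\begin{lemma}[Infima]\label{le:inf}
Let $u_k\in\rmC_b(X)$, $k\in\N$, be uniformly bounded from below, and let $u:=\inf_ku_k$. Let $G_k,G$ be uniformly bounded nonnegative Borel functions with $(u_k,G_k)\in\cR$. Suppose that for every $x\in X$ and every sequence of indices $k_j$
\begin{equation}\label{eq:minimizing}
 u_{k_j}(x)\to u(x)\quad\Longrightarrow\quad\limsup_{j\to\infty}G_{k_j}(x)\le G(x).
\end{equation}
Then $(u,G)\in\cR$.
\end{lemma}
\begin{proof}
Set $v_n:=-\frac1n\log\sum_{k\le n}e^{-nu_k}$ and $w_{k,n}:=e^{-nu_k}/\sum_{j\le n}e^{-nu_j}$. We have $0\le\min_{k\le n}u_k-v_n\le\frac{\log n}n$, so $v_n\to u$ pointwise. By Lemma \ref{le:chain}, $(v_n,\sum_{k\le n}w_{k,n}G_k)\in\cR$.

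Fix $x$ and $\eps>0$. By \eqref{eq:minimizing} there is $\eta>0$ such that $G_k(x)\le G(x)+\eps$ whenever $u_k(x)<u(x)+2\eta$. For large $n$ we have $\min_{k\le n}u_k(x)<u(x)+\eta$, so the remaining indices have total weight at most $ne^{-n\eta}$. Thus $\limsup_n\sum_kw_{k,n}G_k\le G$, and Lemma \ref{le:basic}(2) applies.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $s\in[1,\infty)\cup\{\BV\}$ and let $Y$ be dense in $X$. The pair $(\cA,\Lambda)$ is dense in $s$-energy if and only if
\begin{equation}\label{eq:criterion}
 (\sfd_y\wedge1,\,1)\in\cR_s(\cA,\Lambda)\qquad\text{for every }y\in Y.
\end{equation}
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency it is enough to prove that $(f,\lip f)\in\cR$ for every $f\in\Lip_b(X)$. Fix $\delta\in(0,1)$, a constant $M>2\delta^{-2}(\sup f-\inf f)$ and a dense sequence $y_k\in Y$. We set
\[
 r_k:=\sfd_{y_k}\wedge1,\qquad L_k:=\Lip(f,\rmB(y_k,\delta)),\qquad u_k:=f(y_k)+L_kr_k+Mr_k^2 .
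\]
By \eqref{eq:criterion} and Lemma \ref{le:chain}, $(u_k,L_k+2Mr_k)\in\cR$. We have $f\le f(y_k)+L_kr_k$ where $r_k<\delta$, and $f\le f(y_k)+\frac M2r_k^2$ elsewhere. Hence
\[
 u_k\ge f+\tfrac M2r_k^2\qquad\text{in }X,
\]
and $\inf_ku_k=f$ by the density of $(y_k)$. If $u_{k_j}(x)\to f(x)$, then $r_{k_j}(x)\to0$, so that eventually $\rmB(y_{k_j},\delta)\subset\rmB(x,2\delta)$. Therefore \eqref{eq:minimizing} holds for the lower semicontinuous function $G^\delta(x):=\Lip(f,\rmB(x,2\delta))$, and $(f,G^\delta)\in\cR$ by Lemma \ref{le:inf}. We conclude by letting $\delta\downarrow0$.
\end{proof}

For $s=1$ and $\Lambda=\lip$, this is the characterization of $H^{1,1}$-density suggested in \cite[Section 1.3]{PS}. To state the $\BV$ case in the terms of that paper, set
\[
 \Var_{\cA}(f):=\inf\Big\{\liminf_{n\to\infty}\int\lip f_n\dd\mm:\ f_n\in\cA,\ f_n\to f\text{ in }L^1(\mm)\Big\}.
\]
For $\cA=\Lip_b(X)$ this is the total variation $\Var(f)$ of \cite{Miranda,AD}. A unital separating algebra is \emph{weakly good} \cite{PS} if for all $y\in X$ and $r>0$ there are $f_n\in\cA$ and $0\le\rho\le1$ such that $f_n\to\sfd_y\wedge r$ in $L^1(\mm)$ and $(\lip f_n)\mm\to\rho\mm$ narrowly.

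\begin{corollary}\label{cor:BV}
A unital separating algebra $\cA\subset\Lip_b(X)$ satisfies $\Var_{\cA}=\Var$ on $L^1(\mm)$ if and only if it is weakly good.
\end{corollary}
\begin{proof}
Necessity is proved in \cite{PS}. A weakly good algebra satisfies \eqref{eq:criterion} with $s=\BV$. Thus $\Var_{\cA}(g)\le\int\lip g\dd\mm$ for every $g\in\Lip_b(X)$, by Theorem \ref{thm:criterion} and Lemma \ref{le:basic}(3). Since $\Var_{\cA}$ is lower semicontinuous in $L^1(\mm)$, we get $\Var_{\cA}\le\Var$. The opposite inequality is trivial.
\end{proof}

\begin{remark}
For $s\in\{1,\BV\}$, the proof that \eqref{eq:criterion} implies $\cR_s\subset\cR_s(\cA,\Lambda)$ uses only \eqref{eq:gauge}, $\cA\subset\rmC_b(X)$ and $0\le\Lambda(f)\in L^1(\mm)$. It therefore also applies to the algebras of locally Lipschitz functions considered in \cite{PS}.
\end{remark}

\subsection{Hilbertianity}
\begin{definition}
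The space $(X,\sfd,\mm)$ is \emph{$p$-Hilbertian} if for all $f,g\in H^{1,p}$
\begin{equation}\label{eq:parallelogram}
 |\rmD(f+g)|_p^2+|\rmD(f-g)|_p^2=2|\rmD f|_p^2+2|\rmD g|_p^2\qquad\mm\text{-a.e.}
\end{equation}
\end{definition}
For $p=2$ this is equivalent to infinitesimal Hilbertianity \cite[Section 4.3]{GP}. The next lemma is a pointwise variant of \cite[Theorem 2.17]{FSS}.

\begin{lemma}\label{le:test}
Let $(\cA,\Lambda)$ be dense in $p$-energy, and suppose that
\begin{equation}\label{eq:test}
 |\rmD(f+g)|_p^2+|\rmD(f-g)|_p^2\le2\Lambda(f)^2+2\Lambda(g)^2\qquad\text{for all }f,g\in\cA.
\end{equation}
Then $(X,\sfd,\mm)$ is $p$-Hilbertian and $\cA$ is dense in norm in $H^{1,p}$.
\end{lemma}
\begin{proof}
Given $f,g\in H^{1,p}$, choose $f_n,g_n$ as in \eqref{eq:energy}. Along a subsequence, $|\rmD(f_n\pm g_n)|_p$ converge weakly in $L^p(\mm)$ to functions $H_\pm\ge|\rmD(f\pm g)|_p$. If $\alpha^2+\beta^2=1$, then \eqref{eq:test} gives
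\[
 \alpha|\rmD(f_n+g_n)|_p+\beta|\rmD(f_n-g_n)|_p\le\big(2\Lambda(f_n)^2+2\Lambda(g_n)^2\big)^{1/2}.
\]
We pass to the limit and take the supremum over a countable dense set of pairs $(\alpha,\beta)$. This proves the inequality $\le$ in \eqref{eq:parallelogram}. Applying it to $f+g$ and $f-g$ gives the opposite one.

By Lemma \ref{le:squeeze}, $|\rmD f_n|_p\to|\rmD f|_p$ and $|\rmD(f_n+f)|_p\to2|\rmD f|_p$ in $L^p(\mm)$. Then \eqref{eq:parallelogram} shows that $|\rmD(f_n-f)|_p\to0$ in measure, hence in $L^p(\mm)$ by dominated convergence.
\end{proof}

We now show that universal Hilbertianity does not depend on the exponent. The duality argument is close in spirit to the one relating modulus and plans in \cite{ADS}.

\begin{proposition}\label{prop:exponent}\
\begin{enumerate}[\rm(1)]
\item If $(X,\sfd,\mm)$ is $r$-Hilbertian, then it is $p$-Hilbertian for every $p\in[1,r]$.
\item If $(X,\sfd,\mm)$ is $1$-Hilbertian for every $\mm$, then it is $p$-Hilbertian for every $\mm$ and every $p\in[1,\infty)$.
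\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $f\in\Lip_b(X)$ we have $|\rmD f|_p\le|\rmD f|_r\le\lip f$. Thus \eqref{eq:test} holds for $(\Lip_b(X),\lip)$.

(2) Fix $\mm$, $p>1$ and $f\in\Lip_b(X)$. For $w\in L^{p'}(\mm)$ with $w\ge1$ set $G_w:=|\rmD f|_{1,w\mm}\le\Lip(f)$. Clearly $G_w\le G_{\tilde w}$ if $w\le C\tilde w$. The essential supremum $G$ of the family $(G_w)$ is the supremum of a sequence $G_{w_k}$. It is therefore attained, at $w=1+\sum_k2^{-k}w_k/\|w_k\|_{L^{p'}}$.

We claim that $|\rmD f|_{p,\mm}\le G$. It suffices to show that, for every $\eps>0$, $G$ lies in the $L^p(\mm)$-closure of the convex set
\[
 \mathcal C:=\big\{H\in L^p(\mm):H\ge\lip g\text{ for some }g\in\Lip_b(X)\text{ with }\|g-f\|_{L^1(\mm)}<\eps\big\}.
\]
Otherwise there is $v\in L^{p'}(\mm)$ with $\int vG\dd\mm<\inf_{H\in\mathcal C}\int vH\dd\mm$, and necessarily $v\ge0$. Choose $g_n\in\Lip_b(X)$ with $g_n\to f$ and $\lip g_n\to G_{1+v}$ in $L^1((1+v)\mm)$. Eventually $\lip g_n\in\mathcal C$, while $\int v\lip g_n\dd\mm\to\int vG_{1+v}\dd\mm\le\int vG\dd\mm$. This contradiction proves the claim.

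Given $f,g\in\Lip_b(X)$, we add the two weights associated with $f+g$ and $f-g$. We get a weight $w$ with $|\rmD(f\pm g)|_{p,\mm}\le|\rmD(f\pm g)|_{1,w\mm}$. Since $(X,\sfd,w\mm)$ is $1$-Hilbertian, \eqref{eq:test} holds for $(\Lip_b(X),\lip)$.
\end{proof}

\section{Wasserstein spaces}\label{sec:wass}
Fix $q\in(1,\infty)$. The set $\prob_q(X)$ of Borel probability measures with finite $q$-th moment is a complete and separable metric space for
\[
 W_q^q(\mu,\nu):=\min_{\pi\in\Gamma(\mu,\nu)}\int\sfd^q\dd\pi,
\]
where $\Gamma(\mu,\nu)$ is the set of couplings, and finitely supported measures are dense in it \cite{AGS08}. The \emph{intensity} of a finite measure $\mm$ on $\prob_q(X)$ is the measure $\bar\mm(B):=\int\mu(B)\dd\mm(\mu)$ on $X$.

\subsection{A gauge on cylinder functions}
For $\phi\in\Lip_b(X)$, the function $\lin\phi(\mu):=\int\phi\dd\mu$ is bounded and $\Lip(\phi)$-Lipschitz. If $\cA_0\subset\Lip_b(X)$ is a unital algebra, $\Cyl(\cA_0)$ denotes the algebra of the functions
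\begin{equation}\label{eq:cyl}
 F=\psi(\lin{\boldsymbol\phi}),\qquad\lin{\boldsymbol\phi}:=(\lin{\phi_1},\dots,\lin{\phi_k}),\quad\phi_i\in\cA_0,\quad\psi\text{ a polynomial}.
\end{equation}
For such an $F$ we set
\[
 F'[\mu]:=\sum_i\partial_i\psi(\lin{\boldsymbol\phi}(\mu))\,\phi_i,\qquad\Lambda_q(F)(\mu):=\big\|\lip F'[\mu]\big\|_{L^{q'}(\mu)} .
\]
The derivative of $t\mapsto F((1-t)\mu+t\delta_x)$ at $t=0$ is $F'[\mu](x)-\int F'[\mu]\dd\mu$. So $F'[\mu]$ is determined by $F$ up to an additive constant, and $\Lambda_q(F)$ is well defined. The following estimate is analogous to \cite[Proposition 4.9]{FSS} and \cite[Proposition 4.7]{Sodini}.

\begin{lemma}\label{le:gauge}
We have $\lip F\le\Lambda_q(F)$ everywhere, and $\Lambda_q$ is a gauge on $\Cyl(\cA_0)$ for every $\mm$.
\end{lemma}
\begin{proof}
The function $(a,x)\mapsto\lip(a\cdot\boldsymbol\phi)(x)$ is Lipschitz in $a\in\R^k$ and Borel in $x$, so $\Lambda_q(F)$ is a bounded Borel function. Property \eqref{eq:gauge} follows from the chain rule for $F'[\mu]$ and Minkowski's inequality. Moreover
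\begin{equation}\label{eq:linearize}
 \lip(F-\lin{a\cdot\boldsymbol\phi})(\mu)\le\sum_i|\partial_i\psi(\lin{\boldsymbol\phi}(\mu))-a_i|\Lip(\phi_i)\qquad\text{for every }a\in\R^k.
\end{equation}
It is therefore enough to prove $\lip F\le\Lambda_q(F)$ for $F=\lin\phi$.

Let $H(x,y):=|\phi(x)-\phi(y)|/\sfd(x,y)$ for $x\ne y$ and $H(x,x):=\lip\phi(x)$. This function is bounded and upper semicontinuous. If $\mu_n,\nu_n\to\mu$ and $\pi_n\in\Gamma(\mu_n,\nu_n)$ is optimal, then $\pi_n\to(\mathrm{id},\mathrm{id})_\sharp\mu$ narrowly. By H\"older's inequality,
\[
 |\lin\phi(\mu_n)-\lin\phi(\nu_n)|\le W_q(\mu_n,\nu_n)\,\|H\|_{L^{q'}(\pi_n)},
\]
and $\limsup_n\|H\|_{L^{q'}(\pi_n)}\le\|\lip\phi\|_{L^{q'}(\mu)}$.
\end{proof}

\begin{lemma}\label{le:dirac}
Let $\iota(x):=\delta_x$ and let $\nn$ be a measure on $X$. Then $F\mapsto F\circ\iota$ is a bijection from $H^{1,p}(\prob_q(X),W_q,\iota_\sharp\nn)$ onto $H^{1,p}(X,\sfd,\nn)$, and $|\rmD F|_p\circ\iota=|\rmD(F\circ\iota)|_p$.
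\end{lemma}
\begin{proof}
Composition with the isometry $\iota$ identifies the Lebesgue spaces. For Lipschitz $F$ we have $\lip(F\circ\iota)\le(\lip F)\circ\iota$. For $\phi\in\Lip_b(X)$ we have $\lin\phi\circ\iota=\phi$ and, by Lemma \ref{le:gauge}, $(\lip\lin\phi)\circ\iota\le\lip\phi$. Hence the two sets $\cR_p$ correspond to each other.
\end{proof}

\subsection{Estimates for regularized Kantorovich potentials}
In place of the convolutions of \cite{FSS}, which need a linear base space, we use the semi-dual form of entropic optimal transport (see e.g.\ \cite{GCPB}). Fix $\nu=\sum_{j=1}^kb_j\delta_{y_j}\in\prob_q(X)$ with distinct $y_j$ and $b:=\min_jb_j>0$, and fix $R,\eps>0$. Let $W_{q,R}$ be the transport distance induced by $\sfd\wedge R$, and let $\rho_j:=\sfd_{y_j}\wedge R$. For $a\in\R^k$ we set
\[
 Z^a:=\sum_jb_je^{(a_j-\rho_j^q)/\eps},\qquad w_j^a:=\frac{b_je^{(a_j-\rho_j^q)/\eps}}{Z^a},\qquad\phi_a:=\sum_ja_jb_j-\eps\log Z^a\in\Lip_b(X),
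\]
\[
 S(\mu):=\sup_{a\in\R^k}\lin{\phi_a}(\mu),\qquad g(a,\mu):=q\Big(\int\sum_jw^a_j\rho_j^q\dd\mu\Big)^{1/q'}.
\]

\begin{lemma}\label{le:entropic}
There is a compact set $K\subset\R^k$ in which the supremum defining $S(\mu)$ is attained for every $\mu$. Moreover:
\begin{enumerate}[\rm(1)]
\item $W_{q,R}^q(\mu,\nu)\le S(\mu)\le W_{q,R}^q(\mu,\nu)+\eps\log(1/b)$;
\item $\|\lip\phi_a\|_{L^{q'}(\mu)}\le g(a,\mu)$ for every $a$, and $g(a,\mu)\le qS(\mu)^{1/q'}$ if $a$ is a maximizer.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a constant to all the $a_j$ does not change $\phi_a$, so we can assume $\sum_ja_jb_j=0$. Then $\phi_a\le R^q+\eps\log(1/b)-\max_ja_j$, while $\phi_0\ge0$. We can thus take for $K$ the part of this hyperplane where $\max_ja_j\le R^q+\eps\log(1/b)$.

For every $j$ we have the identity
\begin{equation}\label{eq:identity}
 \phi_a=\rho_j^q+\eps\log(w^a_j/b_j)-a_j .
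\end{equation}
Integrating it against a coupling optimal for $W_{q,R}(\mu,\nu)$, and using $w_j^a\le1$, we get the upper bound in (1). If $a$ is a maximizer, differentiation with respect to $a_j$ in $\R^k$ gives $\int w_j^a\dd\mu=b_j$. Hence $\sum_j(w_j^a\mu)\otimes\delta_{y_j}\in\Gamma(\mu,\nu)$. We integrate \eqref{eq:identity} against this coupling. Since $\sum_jw_j^a\log(w_j^a/b_j)\ge0$, we obtain
\[
 W_{q,R}^q(\mu,\nu)\le\int\sum_jw_j^a\rho_j^q\dd\mu\le S(\mu).
\]
This gives the lower bound in (1) and the second inequality in (2). Finally, for every $a$, Jensen's inequality yields $\lip\phi_a\le q\sum_jw_j^a\rho_j^{q-1}\le q(\sum_jw_j^a\rho_j^q)^{1/q'}$.
\end{proof}

\section{The Wasserstein Sobolev space \texorpdfstring{$H^{1,p}(\prob_q(X),W_q,\mm)$}{}}\label{sec:main}
In this section we fix $p\in[1,\infty)$, $q\in(1,\infty)$ and measures $\mm$ on $\prob_q(X)$ and $\nn$ on $X$, and we assume
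\begin{equation}\label{eq:setting}
 \bar\mm\le\nn,\qquad r:=\max(p,q'),\qquad\cA_0\text{ is dense in $r$-energy in }(X,\sfd,\nn).
\end{equation}
The choice $\nn=\bar\mm$, $\cA_0=\Lip_b(X)$ is always possible. Multiplying $\nn$ by a constant does not change relaxed gradients, so $\bar\mm\le C\nn$ would suffice. Every $\nn$-negligible set is $\mu$-negligible for $\mm$-a.e.\ $\mu$, and by Jensen's inequality
\begin{equation}\label{eq:jensen}
 \int\|h\|^r_{L^{q'}(\mu)}\dd\mm(\mu)\le\int|h|^r\dd\nn\qquad\text{for every Borel function }h.
\end{equation}

\subsection{The density result}
Given $\phi_1,\dots,\phi_k\in\Lip_b(X)$, there is a Borel family of seminorms $|\cdot|_x$ on $\R^k$ such that
\[
 |a|_x\le\lip(a\cdot\boldsymbol\phi)(x)\quad\text{for all }a,x,\qquad|a|_x=|\rmD(a\cdot\boldsymbol\phi)|_{r,\nn}(x)\quad\nn\text{-a.e., for each }a.
\]
Indeed, we can define it for $a\in\Q^k$ outside a single negligible set, extend it by continuity in $a$, and set it equal to zero on that set. For $F$ as in \eqref{eq:cyl} we put
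\begin{equation}\label{eq:N}
 \sfN(F)(\mu):=\Big(\int\big|\nabla\psi(\lin{\boldsymbol\phi}(\mu))\big|_x^{q'}\dd\mu(x)\Big)^{1/q'}.
\end{equation}
This is a measurable version of $\||\rmD F'[\mu]|_{r,\nn}\|_{L^{q'}(\mu)}$. Up to $\mm$-negligible sets it does not depend on the representation of $F$. To see this, write two representations with a common list of $\phi_i$: the corresponding functions $F'[\mu]$ differ by a constant, on which all the seminorms vanish.

\begin{theorem}\label{thm:density}
Under \eqref{eq:setting}, the pair $(\Cyl(\cA_0),\Lambda_q)$ is dense in $p$-energy in $(\prob_q(X),W_q,\mm)$, and
\begin{equation}\label{eq:sandwich}
 |\rmD F|_p\le\sfN(F)\le\Lambda_q(F)\quad\mm\text{-a.e.}\qquad\text{for every }F\in\Cyl(\cA_0).
\end{equation}
In particular, every $F\in H^{1,p}(\prob_q(X),W_q,\mm)$ admits a sequence $F_n\in\Cyl(\cA_0)$ with
\begin{equation}\label{eq:Napprox}
 F_n\to F,\qquad\sfN(F_n)\to|\rmD F|_p\qquad\text{in }L^p(\mm).
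\end{equation}
\end{theorem}
\begin{proof}
We write $\cR:=\cR_p(\Cyl(\cA_0),\Lambda_q)$ and proceed in three steps.

\smallskip\noindent
(1) \emph{For every $\phi\in\Lip_b(X)$, the function $\mu\mapsto\||\rmD\phi|_{r,\nn}\|_{L^{q'}(\mu)}$ forms with $\lin\phi$ a pair in $\cR$.}
Choose $\phi_n\in\cA_0$ with $\phi_n\to\phi$ and $\lip\phi_n\to|\rmD\phi|_{r,\nn}$ in $L^r(\nn)$. By \eqref{eq:jensen}, $\lin{\phi_n}\to\lin\phi$, and $\Lambda_q(\lin{\phi_n})$ converges to the stated function. Both convergences hold in $L^r(\mm)$, hence in $L^p(\mm)$.

\smallskip\noindent
(2) \emph{Density.}
Let $\nu$ be finitely supported, and adopt the notation of Lemma \ref{le:entropic}. By step (1), $(-\lin{\phi_a},g(a,\cdot))\in\cR$ for every $a$. We apply Lemma \ref{le:inf} to these pairs, with $a$ running in a countable dense subset of $K$, so that the infimum is $-S$. The function $g$ is bounded and continuous in $a$, and every limit point of a maximizing sequence is a maximizer. Hence Lemma \ref{le:entropic}(2) gives \eqref{eq:minimizing} with $G=qS^{1/q'}$, and therefore
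\[
 (S,qS^{1/q'})\in\cR .
\]
The function $S$ is nonnegative, bounded and Lipschitz. Lemma \ref{le:chain}, with $\theta(t)=(t+\eps)^{1/q}$ for $t\ge0$, yields $((S+\eps)^{1/q},1)\in\cR$. Letting $\eps\downarrow0$ and using Lemma \ref{le:entropic}(1), we get $(W_{q,R}(\cdot,\nu),1)\in\cR$.

As $R\uparrow\infty$ we have $W_{q,R}(\mu,\nu)\uparrow W_q(\mu,\nu)$, because $\Gamma(\mu,\nu)$ is narrowly compact. Thus $(W_q(\cdot,\nu),1)\in\cR$. Lemma \ref{le:basic}(3) and Theorem \ref{thm:criterion} give the density.

\smallskip\noindent
(3) \emph{Proof of \eqref{eq:sandwich}.}
The second inequality holds by construction. By step (1) and \eqref{eq:linearize}, for $\mm$-a.e.\ $\mu$ and all $a\in\Q^k$,
\[
 |\rmD F|_p(\mu)\le\Big(\int|a|_x^{q'}\dd\mu(x)\Big)^{1/q'}+\sum_i|\partial_i\psi(\lin{\boldsymbol\phi}(\mu))-a_i|\Lip(\phi_i).
\]
Letting $a\to\nabla\psi(\lin{\boldsymbol\phi}(\mu))$ gives the first inequality. Finally, \eqref{eq:Napprox} follows from \eqref{eq:energy}, \eqref{eq:sandwich} and Lemma \ref{le:squeeze}.
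\end{proof}

\subsection{The Hilbertianity result}
\begin{theorem}\label{thm:main}
Let $(X,\sfd)$ be a complete and separable metric space and let $p\in[1,\infty)$.
\begin{enumerate}[\rm(1)]
\item Assume \eqref{eq:setting} with $q=2$. If $(X,\sfd,\nn)$ is $r$-Hilbertian, then $(\prob_2(X),W_2,\mm)$ is $p$-Hilbertian and $\Cyl(\cA_0)$ is dense in norm in $H^{1,p}(\prob_2(X),W_2,\mm)$.
\item If $p\ge2$, then $(X,\sfd,\nn)$ is $p$-Hilbertian if and only if $(\prob_2(X),W_2,\mm)$ is $p$-Hilbertian for every $\mm$ with $\bar\mm\le\nn$.
\item $(\prob_2(X),W_2)$ is universally infinitesimally Hilbertian if and only if $(X,\sfd)$ is. In this case, for every $\mm$, the space $(\prob_2(X),W_2,\mm)$ is $p$-Hilbertian and $\Cyl(\Lip_b(X))$ is dense in norm in $H^{1,p}(\prob_2(X),W_2,\mm)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $F,G\in\Cyl(\cA_0)$ with a common list $\phi_1,\dots,\phi_k$. For $\nn$-a.e.\ $x$, the seminorm $|\cdot|_x$ satisfies the parallelogram rule on $\Q^k$, hence on $\R^k$. Since $q'=2$, integration with respect to $\mu$ gives
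\[
 \sfN(F+G)^2+\sfN(F-G)^2=2\sfN(F)^2+2\sfN(G)^2\qquad\mm\text{-a.e.}
\]
Together with \eqref{eq:sandwich}, this is \eqref{eq:test} for $(\Cyl(\cA_0),\Lambda_2)$. We conclude by Theorem \ref{thm:density} and Lemma \ref{le:test}.

(2) Here $r=p$, so one implication is (1). The other follows from Lemma \ref{le:dirac}, since $\iota_\sharp\nn$ has intensity $\nn$.

(3) The equivalence follows from (2) with $p=2$. If it holds on the side of $X$, then $(X,\sfd,\bar\mm)$ is $r$-Hilbertian by Proposition \ref{prop:exponent}, and (1) applies with $\nn=\bar\mm$.
\end{proof}

\begin{corollary}\label{cor:examples}
The space $(\prob_2(X),W_2)$ and all its iterates $\prob_2(\prob_2(\cdots(X)))$ are universally infinitesimally Hilbertian if $X$ is an Alexandrov space with curvature bounded below (of any dimension), an $\mathrm{RCD}(K,N)$ space with $N<\infty$, a locally $\mathrm{CAT}(\kappa)$ space, or a sub-Riemannian manifold. If $(X,\sfd,\nn)$ is an $\mathrm{RCD}(K,\infty)$ space of finite measure and $\bar\mm\le C\nn$, then $H^{1,2}(\prob_2(X),W_2,\mm)$ is a Hilbert space.
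\end{corollary}
\begin{proof}
The base spaces in the first list are universally infinitesimally Hilbertian by \cite[Corollary 1.4]{NPS}, \cite{DGPS} and \cite{LLP}. An $\mathrm{RCD}(K,\infty)$ space is infinitesimally Hilbertian by definition.
\end{proof}

\begin{remark}[The Dirichlet form]
Let $p=q=2$ and let $(X,\sfd,\nn)$ be infinitesimally Hilbertian, with carr\'e du champ $\Gamma_{\nn}$. By \eqref{eq:sandwich} and \eqref{eq:Napprox}, the Cheeger energy $\int|\rmD F|_2^2\dd\mm$ is the $L^2(\mm)$-relaxation of the quadratic form
\[
 \int\sfN(F)^2\dd\mm=\int\sum_{i,j}(\partial_i\psi\,\partial_j\psi)(\lin{\boldsymbol\phi}(\mu))\int\Gamma_{\nn}(\phi_i,\phi_j)\dd\mu\dd\mm(\mu),\qquad F\in\Cyl(\cA_0).
\]
If this form is closable, its closure is the Cheeger energy. This extends \cite[Corollary 4.11]{FSS}.
\end{remark}

The remaining Wasserstein exponents give only trivial examples.

\begin{proposition}\label{prop:q}
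If $q\in(1,\infty)$ and $q\ne2$, then $(\prob_q(X),W_q)$ is universally infinitesimally Hilbertian if and only if $X$ contains no nonconstant rectifiable curve.
\end{proposition}
\begin{proof}
If there is no such curve, $0$ is an upper gradient of every $\phi\in\Lip_b(X)$, so $|\rmD\phi|_{r,\nn}=0$ by \cite{AGS13}. Then $\sfN=0$, and all minimal relaxed gradients vanish by \eqref{eq:Napprox}.

Conversely, let $\gamma$ be a nonconstant curve parametrized by arc length. Choose times $s_1,s_2$ at which its metric speed is $1$ and such that $x_i:=\gamma(s_i)$ are distinct. Put $\rho:=\sfd(x_1,x_2)/3$ and $\phi_i:=\sfd_{x_i}\wedge\rho$. Given $\eta>0$, choose $h\in(0,\rho)$ with $\phi_i(\gamma(s_i+h))>(1-\eta)h$. Then $u_i:=(\phi_i\circ\gamma)'>1-\eta$ on a subset $E_i$ of $I_i:=[s_i,s_i+h]$ of positive measure. Moreover, $\phi_1$ is constant near $\gamma(I_2)$ and $\phi_2$ is constant near $\gamma(I_1)$.

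Let $\mm$ be the image of the Lebesgue measure on $I_1\times I_2$ under $\jmath(t_1,t_2):=\frac12(\delta_{\gamma(t_1)}+\delta_{\gamma(t_2)})$, and let $\|a\|:=(\frac12|a_1|^{q'}+\frac12|a_2|^{q'})^{1/q'}$. The map $\jmath$ is $1$-Lipschitz for the norm $(\frac12|t_1|^q+\frac12|t_2|^q)^{1/q}$. Thus $\|2\nabla(U\circ\jmath)\|\le(\lip U)\circ\jmath$ a.e.\ for every $U\in\Lip_b(\prob_q(X))$. By weak lower semicontinuity, the same holds with $|\rmD U|_2$ in place of $\lip U$. For $U=\lin{a\cdot\boldsymbol\phi}$ we have $2\nabla(U\circ\jmath)=(a_1u_1,a_2u_2)$. Using Lemma \ref{le:gauge} for the upper bound, we get
\[
 (1-\eta)\|a\|\le|\rmD\lin{a\cdot\boldsymbol\phi}|_2\circ\jmath\le\|a\|\qquad\text{a.e.\ in }E_1\times E_2.
\]
Since $q'\ne2$, the norm $\|\cdot\|$ violates the parallelogram rule at $(1,0)$ and $(0,1)$. Hence \eqref{eq:parallelogram} fails for small $\eta$.
\end{proof}

\section{Density in norm beyond the Hilbertian case}\label{sec:norm}
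\subsection{Finite-dimensional base spaces}
We use the following theorem of Eriksson-Bique and Soultanis \cite{ES}. If $X$ has finite Hausdorff dimension, then for every $\nn$ and $r\in[1,\infty)$ there are an integer $d$, a measurable family of norms $\|\cdot\|_x$ on $\R^d$ and a linear map $\mathrm d:\Lip_b(X)\to L^0(\nn;\R^d)$ such that $|\rmD\phi|_{r,\nn}(x)=\|\mathrm d\phi(x)\|_x$ a.e. (Their charts have dimension bounded by that of $X$, and we complete the smaller ones with zeros.)

\begin{theorem}\label{thm:finite}
Assume \eqref{eq:setting} with $p,q\in(1,\infty)$, and let $X$ have finite Hausdorff dimension. Then $H^{1,p}(\prob_q(X),W_q,\mm)$ is reflexive and $\Cyl(\cA_0)$ is dense in it in norm.
\end{theorem}
\begin{proof}
By John's theorem we can choose, measurably in $x$, matrices $T_x$ with rational entries such that $|T_xv|\le\|v\|_x\le2\sqrt d\,|T_xv|$ for all $v\in\R^d$. Let $\xi:\prob_q(X)\times(0,1)\to X$ be a Borel map such that $\xi(\mu,\cdot)$ has law $\mu$ under the Lebesgue measure \cite[Lemma 3.22]{Kallenberg}. For $F$ as in \eqref{eq:cyl} set
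\[
 JF(\mu,t):=\sum_i\partial_i\psi(\lin{\boldsymbol\phi}(\mu))\,T_x\mathrm d\phi_i(x),\qquad x=\xi(\mu,t).
\]
This defines a linear map from $\Cyl(\cA_0)$ to the reflexive space $E:=L^p(\mm;L^{q'}(0,1;\R^d))$, with
\[
 \|JF\|_E\le\|\sfN(F)\|_{L^p(\mm)}\le2\sqrt d\,\|JF\|_E .
\]
The closure $Z$ of the graph of $J$ in $L^p(\mm)\times E$ is reflexive. By \eqref{eq:sandwich}, the first projection maps $Z$ boundedly into the Banach space $H^{1,p}$. It is onto: for a sequence as in \eqref{eq:Napprox}, $(F_n,JF_n)$ is bounded, so it has a weak limit point in $Z$, whose first component is $F$. Thus $H^{1,p}$ is isomorphic to a quotient of $Z$, and the image $\Cyl(\cA_0)$ of the graph is dense in it.
\end{proof}

\subsection{A counterexample}
Infinite products were used in \cite{ACD} to construct a non-reflexive Sobolev space. Here we take a product of circles and choose the measure so that each circle is cut at one point. Sobolev functions can jump across the cut, whereas Lipschitz functions cannot.

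Let $\T=\R/\mathbb Z$, with its length distance $\sfd_{\T}$, and let
\[
 X:=\T^{\N},\qquad\sfd(x,y):=\sum_{n\ge1}2^{-n}\sfd_{\T}(x_n,y_n).
\]
This is a compact geodesic space. We identify points of $\T$ with their representatives in $[0,1)$. Choose $\rho_n\in\rmC^\infty(\T;[0,1])$ which is positive outside $0$, vanishes to infinite order at $0$, and equals $1$ on $J_n:=[2^{-n-2},1-2^{-n-2}]$. Set $c_n:=(\int_{\T}\rho_n\dd t)^{-1}\in[1,2]$. The probability measure $\nn:=\bigotimes_n(c_n\rho_n\,\mathrm dt)$ has full support.

\begin{theorem}\label{thm:counter}
For every $p\in[1,\infty)$, the function $f(x):=\sum_n2^{-n}x_n$ belongs to $H^{1,p}(X,\sfd,\nn)$, $|\rmD f|_p=1$ a.e., and
\begin{equation}\label{eq:counter}
 \int|\rmD(f-g)|_p\dd\nn\ge1\qquad\text{for every }g\in\Lip(X).
\end{equation}
Thus Lipschitz functions are not dense in norm in $H^{1,p}(X,\sfd,\nn)$. They are not dense in $H^{1,p}(\prob_q(X),W_q,\iota_\sharp\nn)$ either, for any $q\in(1,\infty)$.
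\end{theorem}
\begin{proof}
(1) \emph{Upper bound.}
For $\delta\in(0,1/2)$ let $\sigma_\delta:\T\to[0,1]$ be the continuous function that equals $t$ on $[0,1-\delta]$ and is affine on the closed arc $A_\delta$ from $1-\delta$ to $1$. The functions $f_{N,\delta}(x):=\sum_{n\le N}2^{-n}\sigma_\delta(x_n)$ are Lipschitz, and
\[
 \lip f_{N,\delta}(x)\le\max_{n\le N}\lip\sigma_\delta(x_n)\le1+\delta^{-1}\sum_{n\le N}\mathbf 1_{A_\delta}(x_n).
\]
Since $\nn(\{x_n\in A_\delta\})=o(\delta^p)$, the right-hand side tends to $1$ in $L^p(\nn)$ as $\delta\downarrow0$. Letting first $\delta\downarrow0$ and then $N\to\infty$, we obtain $(f,1)\in\cR_p$.

\smallskip\noindent
(2) \emph{Lower bound.}
Choose $\zeta_n\in\rmC^\infty(\T;[0,1])$ supported in $J_n$ with $\int_{\T}(1-\zeta_n)\dd t\le2^{-n}$, and consider the $L^1(\nn)$-continuous linear functional
\[
 \Phi_n(u):=-2^n\int u(x)\,\zeta_n'(x_n)\dd\nn(x).
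\]
The density of the $n$-th factor of $\nn$ is the constant $c_n$ on $J_n$, so we can integrate by parts in $x_n$. For Lipschitz $u$ we have $|\partial_nu|\le2^{-n}\lip u$, and thus $|\Phi_n(u)|\le\int\lip u\dd\nn$. By \eqref{eq:energy},
\begin{equation}\label{eq:Phi}
 |\Phi_n(u)|\le\int|\rmD u|_p\dd\nn\qquad\text{for every }u\in H^{1,p}(X,\sfd,\nn).
\end{equation}
On one hand, $\Phi_n(f)=c_n\int_{\T}\zeta_n\dd t\ge1-2^{-n}$. On the other hand, let $g$ be Lipschitz and fix all the coordinates but the $n$-th. Then $\int_{\T}\partial_ng\dd t=0$, so that
\[
 \Big|\int_{\T}g\,\zeta_n'\dd t\Big|=\Big|\int_{\T}(1-\zeta_n)\,\partial_ng\dd t\Big|\le4^{-n}\Lip(g).
\]
Hence $|\Phi_n(g)|\le2^{1-n}\Lip(g)$. Applying \eqref{eq:Phi} to $f-g$ and letting $n\to\infty$ gives \eqref{eq:counter}.

Taking $g=0$ and using step (1), we get $|\rmD f|_p=1$. The assertion on $\prob_q(X)$ follows from Lemma \ref{le:dirac}, since $G\circ\iota$ is Lipschitz whenever $G$ is.
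\end{proof}

\end{document}
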